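\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title[Minimizers in Alexandrov spaces]{Failure of Unique Continuation and Partial Regularity for Minimizers in Alexandrov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct four-dimensional Alexandrov spaces with curvature bounded below, smooth away from a conic edge of any prescribed angle at most $2\pi$, in which energy minimizing maps from a surface lie in the edge over a prescribed closed set and leave it elsewhere. Thus the known codimension two bounds for maps into positively curved cones, Petrunin's theorem on tangent cones along geodesics, and unique continuation do not extend to harmonic maps into general Alexandrov spaces.

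When the angle is $2\pi$, the same construction gives a mass minimizing integral $2$-cycle whose singular set carries all but an arbitrarily small fraction of its mass. So Almgren's partial regularity theorem fails under a lower sectional curvature bound, even when every ambient tangent cone is Euclidean.
\end{abstract}

\maketitle

\section{Introduction}

Most of what is known about harmonic maps into singular spaces, beginning with \cite{GS} and \cite{KS}, concerns targets with an upper curvature bound. There a minimizer may spend an open set of its domain in the singular set of the target. For targets with a \emph{lower} curvature bound, the known results point the other way.

In \cite{GR}, Gell-Redman considered nonpositively curved surfaces with cone points of angle less than $2\pi$. He proved that the minimizer homotopic to a homeomorphism meets each cone point exactly once. For a nonconstant minimizer into a positively curved round cone, the preimage of the vertex has codimension at least two; see Hardt and Lin \cite{HL}. Almgren's $Q$-valued functions are maps into the nonnegatively curved space $(\R^n)^Q/S_Q$, and a minimizer stays in a single stratum off a set of codimension two \cite{Al}, \cite{DS}. All of these targets have a special local form. When the domain is an interval none is needed: Petrunin \cite{Pe} proved that in any finite-dimensional Alexandrov space the tangent cones at interior points of a minimizing geodesic are isometric to each other.

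The evidence for area is similar. In a smooth manifold the singular set of a mass minimizing current has codimension at least two \cite{Al}, and it is discrete for surfaces \cite{Ch}. Mondino and Semola \cite{MS}, addressing Gromov's question of how much minimal surface theory survives in nonsmooth spaces, proved a counterpart for hypersurfaces. In an Alexandrov space without boundary, and more generally in a noncollapsed RCD space without boundary, a perimeter minimizing boundary is a manifold outside a set of ambient codimension three.

In this paper we ask whether a lower curvature bound alone gives such theorems for harmonic maps, and for currents of higher codimension. The answer is no in both cases. We give simple versions first. Let $C_\al$ be the flat cone of angle $2\pi\al$.

\begin{thm}\label{thm1}
For every $0<\al<1$ there is a four-dimensional Alexandrov space $X$ with curvature $\geq-1$, whose singular set is a torus $Z$ with tangent cones $\R^2\times C_\al$, and a smooth embedded loop in $X-Z$ with the following property. Every energy minimizing map of the unit disc with these boundary values sends the whole disc of radius $1/2$ into $Z$.
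\end{thm}

\begin{thm}\label{thm2}
For every $\varepsilon>0$ there is a four-dimensional Alexandrov space with curvature $\geq-1$, all of whose tangent cones are Euclidean, and a nonzero homologically mass minimizing integral $2$-cycle $T$ in it, such that
\[
\|T\|(\operatorname{Sing}T)\geq(1-\varepsilon)\,\M(T).
\]
\end{thm}

Here a point of $\spt T$ is regular if near it $T$ is an integer multiple of an embedded surface. The smoothness required of that surface does not matter, because we show that the multiplicity of $T$ fails to be locally constant.

The spaces are noncollapsed limits of smooth manifolds with a uniform lower sectional curvature bound, and they can be taken to be closed. In the full statement, Theorem \ref{main}, the set over which minimizers lie in $Z$ is an arbitrary closed subset of $Z$. One consequence is that two distinct minimizers can agree on an open set. So Sampson's unique continuation theorem \cite{Sa} fails in Alexandrov spaces, although their geodesics never branch.

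By \cite{MS}, four is the smallest ambient dimension in which Theorem \ref{thm2} can hold. We do not decide whether Theorem \ref{thm1} has an analogue for targets of lower dimension, or whether a nonconstant minimizer can be constant on an open set. Our lower curvature bound is negative, although rescaling brings it as close to zero as we like.

Without a curvature bound, related pathologies are known. Pseudoholomorphic curves of a H\"older almost complex structure can agree on an open set \cite{IPR}, \cite{Ro}. Minimal discs in spaces with a quadratic isoperimetric inequality can have large branch sets \cite{CR}, and almost minimizing currents can have large singular sets \cite{GoS}. The obstacle in our setting is that the obvious way to attract a surface to $Z$ is to make the tangential metric strongly convex in the normal directions. That is exactly what a lower curvature bound forbids.

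We use the curvature of the normal bundle instead. It enters the energy as a magnetic field, which a surface feels and a curve does not. We switch on stronger and more rapidly oscillating fields as the distance $r$ to $Z$ tends to zero. The negative curvature this creates is cancelled by making the tangential metric \emph{concave} in $r$, which repels surfaces from $Z$. The main point is that, if the fields are switched on slowly in $\log r$, the repulsion needed is of lower order than the magnetic attraction. Slow variation in $\log r$ is familiar from examples with lower Ricci bounds, such as \cite{CN}.

The attraction produces a dead core, as for scalar equations with strong absorption \cite{Va}. No pointwise barrier sees a magnetic field, so we argue by local energy estimates, in the spirit of \cite{DV}, using Widman's hole filling \cite{Wi}. Positivity comes from integrating an explicit exact $2$-form over the minimizer. This is a nonlinear version of the usual commutator bound for magnetic Laplacians \cite{AHS}.

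Section \ref{setup} defines the spaces and reduces the results on maps to two propositions. The curvature bound is proved in section \ref{curvature}. Sections \ref{form} and \ref{maps} show that minimizing maps are captured by the edge, and section \ref{currents} treats currents.

\section{Setup and an example}\label{setup}

Let $\Sigma=\R^2/(2\pi\Z)^2$, with flat coordinates $z=(x,y)$. Put
\[
X=\Sigma\times\C,\qquad Z=\Sigma\times\{0\},
\]
and let $\pi:X\to\Sigma$ be the projection. We identify $\Sigma$ with $Z$. The coordinate on $\C$ is $V=re^{i\theta}$, and
\[
t=\log(1/r).
\]
Our metrics have the form
\begin{equation}\label{metric}
g=\ph(r)^2|dz|^2+dr^2+\psi(r)^2\big(d\theta-a(z,r)\,dy\big)^2 .
\end{equation}
Rotations of $V$ are isometries. The energy of a map $u=(z,V)$ from a flat surface is
\begin{equation}\label{energy}
E(u)=\frac12\int\ph^2|\nabla z|^2+N,\qquad N=|\nabla r|^2+\psi^2|\nabla\theta-a\nabla y|^2 .
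\end{equation}
We set $N=0$ on $\{V=0\}$, where $\nabla V=0$ almost everywhere. Up to normalization this is the energy of \cite{KS}.

\subsection{Example: an edge with a twisted normal bundle}

This subsection is motivation only. Let $A$ be a $1$-form on $\Sigma$, let $\kappa>0$, and consider near $Z$ the smooth metric
\[
(1-\kappa r^2)|dz|^2+dr^2+r^2(d\theta-A)^2 .
\]
The energy of a graph $z\mapsto(z,V(z))$ exceeds that of $Z$ by
\[
\frac12\int_\Sigma|dV-iAV|^2-2\kappa|V|^2 .
\]
If $A=0$, the positive curvature $\kappa$ makes $Z$ unstable. If $A=\la\cos(\la x)\,dy$, the first term is at least $c\la^2\int|V|^2$. So when $\kappa\ll\la^2$, a minimizer approaches $Z$ at an exponential rate comparable to $\la$. Along an arc, on the other hand, $A$ can be gauged away, and only the repulsion remains.

Now let $\la$ and $\kappa$ depend on $r$, with $\la\approx t^3$ and $\kappa\approx t^b$, where $b<6$. Solutions of $r'=-c\,t^3r$ reach zero after a finite distance, since $\int^\infty t^{-3}dt<\infty$. We will see that the curvature is bounded below if $b>11/2$. From now on
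\[
b=23/4 .
\]

\subsection{The metrics}

Fix $\al\in(0,1]$ and a nonempty closed set $K\subset\Sigma$. Put
\[
t_k=2^k,\qquad d_k=t_k^{-1},\qquad\la_k=t_k^3,\qquad R=e^{-t_{k_0}},
\]
where $k_0$ is a large integer depending only on $\al$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Set $\chi_{k_0}\equiv1$, and $\chi_k(r)=\chi(t/t_k)$ for $k>k_0$. Choose smooth functions $\eta_k:\Sigma\to[0,1]$ with
\[
\eta_k=1\text{ where }\dist(\cdot,K)\leq2d_k,\qquad\eta_k=0\text{ where }\dist(\cdot,K)\geq3d_k,
\]
and $|\nabla^i\eta_k|\leq Ct_k^i$ for $i\leq2$. Define
\begin{equation}\label{defa}
a(z,r)=\sum_{k\geq k_0}\chi_k(r)\,\eta_k(z)\,\la_k\cos(\la_kx).
\end{equation}
For $r\leq R$ define
\begin{equation}\label{defphipsi}
\ph=1-\big(1-\chi(r/R)\big)r^2t^b,\qquad\psi=\al r\,(1-t^{-1/2}).
\end{equation}
Extend $\ph$ and $\psi$ smoothly so that they are nondecreasing on $[R,\infty)$ and constant on $[1,\infty)$, with $\ph>1$ on $(R,\infty)$.

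Except in section \ref{curvature}, the constants $c,C>0$ are independent of $K$, $k_0$ and $k$. For $r\geq R$ only the first term of \eqref{defa} is present, so $a$ does not depend on $r$. For $r\leq R$ the nonzero terms have $t_k\leq2t$, and those with nonzero $r$-derivative have $t\leq t_k\leq2t$. Hence, for $r\leq R$ and $i+j\leq2$,
\begin{equation}\label{abounds}
|\nabla_z^ia|\leq Ct^{3+3i},\qquad|\nabla_z^i\p_r^ja|\leq Cr^{-j}t^{2+3i}\quad(j\geq1).
\end{equation}
In particular, if $g_0=|dz|^2+dr^2+\psi^2d\theta^2$ and $k_0$ is large, then
\begin{equation}\label{product}
(1-r^{1/2})g_0\leq g\leq(1+r^{1/2})g_0\qquad\text{for }r\leq R.
\end{equation}
So on $\{r\leq R\}$ the metric $g$ is comparable to the Euclidean metric, with constants depending only on $\al$. The metric completion of $(X-Z,g)$ is therefore $X$. Since $\psi/r\to\al$, its tangent cone at every point of $Z$ is $\R^2\times C_\al$. If $\al=1$, then $g$ extends to a continuous Riemannian metric, and integral currents and their mass have the usual meaning \cite{Fe}.

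\subsection{Existence of minimizers}\label{existence}

We consider three problems.
\begin{itemize}
\item[(H)] Minimize $E$ among $W^{1,2}$ maps $u:\Sigma\to X$ with $z-\mathrm{id}\in W^{1,2}(\Sigma;\R^2)$. This is the homotopy class of the inclusion of $Z$.
\item[(D)] Given $0<r_1\leq R$, minimize $E$ among $W^{1,2}$ maps of the unit disc $D$ with $u(\xi)=(\xi,r_1)$ on $\p D$. Here we lift $z$ to $\R^2$.
\item[(M)] For $\al=1$, minimize mass among integral cycles homologous to $2\cur Z$.
\end{itemize}

The retraction $r\mapsto\min\{r,R\}$ strictly shortens every nonzero vector in $\{r>R\}$. So in each problem we may restrict to competitors in $\{r\leq R\}$, and every minimizer lies there. For (M), existence then follows from the Federer--Fleming compactness theorem. For (H) and (D), the integrand in \eqref{energy} is nonnegative, lower semicontinuous, and convex in the gradient. Hence $E$ is weakly lower semicontinuous \cite{Io}, and minimizers exist.

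An energy minimizer with values in $\{r\leq R\}$ is a quasi-minimizer of the Euclidean Dirichlet integral, with a constant depending only on $\al$. By the higher integrability theorem for quasi-minimizers \cite{GG}, there is $q=q(\al)>2$ such that on any unit disc in the domain
\begin{equation}\label{meyers}
\|\nabla u\|_{L^q(\frac34D)}+[u]_{C^\beta(\frac34D)}\leq CE(u)^{1/2},\qquad\beta=1-2/q .
\end{equation}

\subsection{Restatement of theorems}

\begin{thm}\label{main}
Let $\al\in(0,1]$, let $K\subset\Sigma$ be closed and nonempty, and let $k_0\geq k_0(\al)$.
\begin{enumerate}
\item $(X,g)$ is a complete Alexandrov space with curvature bounded below. It is a limit of smooth complete metrics on $X$ with a uniform lower sectional curvature bound.
\item For every solution $u$ of \textup{(H)}, the set $\pi\big(u(\Sigma)-Z\big)$ is a dense subset of $\Sigma-K$. In particular $u(\Sigma)$ contains $K$ and lies in $Z$ over $K$.
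\item If $K=\Sigma$, every solution of \textup{(D)} maps $\frac12D$ into $Z$.
\item Let $\al=1$, and suppose that $\Sigma-K$ is a dense union of open round discs with pairwise disjoint closures. Then \textup{(M)} has a solution that is singular at almost every point of $K$ and has multiplicity two at almost every such point.
\end{enumerate}
\end{thm}

After rescaling, (1) and (3) give Theorem \ref{thm1}. For Theorem \ref{thm2}, choose the discs in (4) successively, with total area less than $\varepsilon|\Sigma|$. Then
\[
\|T\|(\operatorname{Sing}T)\geq2|K|\geq2(1-\varepsilon)|\Sigma|\geq(1-\varepsilon)\M(T).
\]
To see that unique continuation fails, take $K$ in (2) to be a closed disc. Then $(z,V)$ and $(z,-V)$ are distinct minimizers which agree on a nonempty open set.

\begin{remark}
The metric is a product for $r\geq1$, so doubling $\{r\leq2\}$ gives a closed Alexandrov space homeomorphic to $\Sigma\times S^2$. The folding map is $1$-Lipschitz, so our minimizers remain minimizers in the double. Products with flat tori give energy minimizers in all domain dimensions $\geq2$ and target dimensions $\geq4$. They also give mass minimizers in all dimensions and codimensions $\geq2$.
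\end{remark}

Part (1) is Proposition \ref{curvprop} below, and part (4) is proved in section \ref{currents}. Parts (2) and (3) rest on the following proposition, proved in section \ref{maps}.

\begin{proposition}\label{capture}
Let $u=(z,V):D\to\{r\leq R\}$ minimize energy for its boundary values, and suppose that
\begin{equation}\label{hyp}
E(u)\leq200,\qquad\int_D|\nabla z-I|^2\leq200R^{1/2}.
\end{equation}
If $|\xi_0|\leq1/2$ and $z(\xi_0)\in K$, then $V(\xi_0)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, parts (2) and (3)]
In both (H) and (D) we have
\[
\int|\nabla z|^2=\int|I|^2+\int|\nabla z-I|^2 .
\]
Compare $u$ with $\xi\mapsto(\xi,0)$ in (H), and with $\xi\mapsto(\xi,r_1)$ in (D). By \eqref{product}, this gives \eqref{hyp} on every unit disc in the domain. Proposition \ref{capture} now proves (3). It also shows in (2) that $\pi(u(\Sigma)-Z)$ misses $K$. Since $z$ has degree one it is onto, so $K\subset u(\Sigma)$.

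Suppose that density fails in (2). Then there is an open disc $U$ with $\overline U\cap K=\varnothing$ such that $V=0$ on $O=z^{-1}(U)$. As $z(O)=U$, the map $z$ is not locally constant on $O$. So there is $\zeta\in C_c^\infty(O;[0,1])$ with $\int\zeta^2|\nabla z|^2>0$. Only finitely many $\eta_k$ are nonzero on $U$, so $a$ is bounded over $U$. Replace $V$ by $s\zeta$ on $O$. For small $s>0$, the change in $2E$ is at most
\begin{equation}\label{repel}
-s^2\big(\log(1/s)\big)^b\int\zeta^2|\nabla z|^2+O(s^2).
\end{equation}
This is negative, a contradiction.
\end{proof}

\section{The curvature bound}\label{curvature}

In this section constants may depend on $k_0$, but not on the smoothing parameter $\delta$.

\subsection{Smoothing}

Let $\sigma:\R\to\R$ be smooth and odd, concave on $[0,\infty)$ and constant on $[1,\infty)$, with $\sigma'(0)=1$. For small $\delta>0$ put $\rho=(r^2+\delta^2)^{1/2}$. Let $g_\delta$ be the metric \eqref{metric} with $\ph,a,\psi$ replaced by
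\begin{gather*}
\ph_\delta=\ph(\rho),\qquad a_\delta=a(z,\rho),\\
\psi_\delta=\int_0^r\psi'\big(\sqrt{s^2+\delta^2}\big)\,ds+\big(1-\psi'(\delta)\big)\,\delta\,\sigma(r/\delta).
\end{gather*}
The functions $\ph_\delta$ and $a_\delta$ are smooth in $(z,r^2)$, and $\psi_\delta$ is smooth and odd with $\psi_\delta'(0)=1$. So $g_\delta$ is a smooth complete metric on $X$.

\begin{proposition}\label{curvprop}
The sectional curvatures of $g_\delta$ are bounded below independently of $\delta$, and its distance function converges locally uniformly to that of $g$ as $\delta\to0$. Consequently $(X,g)$ is an Alexandrov space with curvature bounded below.
\end{proposition}

\subsection{A formula for the sectional curvature}

Consider any metric $\bar g+\psi^2(d\theta+\mathcal A)^2$, where $\psi$ is a positive function and $\mathcal A$ is a $1$-form on a Riemannian $3$-manifold with metric $\bar g$. Put $F=d\mathcal A$ and $e^4=\psi(d\theta+\mathcal A)$, and let $e^1,e^2,e^3$ be orthonormal for $\bar g$. The connection forms are
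\[
\omega^4_i=\frac{\psi_i}{\psi}e^4+\frac\psi2F_{ij}e^j,\qquad\omega^i_j=\bar\omega^i_j-\frac\psi2F_{ij}e^4 .
\]
With the convention that $R_{ijij}$ is a sectional curvature, the structure equations give
\begin{align*}
R_{ijij}&=\bar R_{ijij}-\tfrac34\psi^2F_{ij}^2,\\
R_{i4i4}&=-\psi^{-1}\bar\nabla_i\bar\nabla_i\psi+\tfrac14\psi^2\textstyle\sum_jF_{ij}^2,\\
R_{ijk4}&=-\tfrac12\big(\psi\bar\nabla_kF_{ij}+2\psi_kF_{ij}-\psi_iF_{jk}+\psi_jF_{ik}\big).
\end{align*}
Every $2$-plane has an orthonormal basis $Y$, $Y'+ve_4$, in which $Y$ and $Y'$ are horizontal and orthogonal. Dropping one nonnegative term, we find that its sectional curvature satisfies
\begin{equation}\label{sec}
\begin{split}
\sec\geq{}&\bar R(Y,Y',Y,Y')-v^2\psi^{-1}\bar\nabla^2\psi(Y,Y)-\tfrac34\psi^2F(Y,Y')^2\\
&-3v\,d\psi(Y)F(Y,Y')-v\psi\,(\bar\nabla_YF)(Y,Y').
\end{split}
\end{equation}

\subsection{Proof of Proposition \ref{curvprop}}

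Away from $Z$, the metrics $g_\delta$ converge smoothly to $g$, and all are products for $r\geq1$. So it suffices to bound the curvature where $r>0$ and $\rho$ is less than a fixed small number. For the curvature estimate we write $t=\log(1/\rho)$. By \eqref{defphipsi}, for small $\rho$,
\begin{gather*}
\rho t^b\leq-\ph'(\rho)\leq2\rho t^b,\qquad-\ph''(\rho)\geq t^b,\\
\tfrac\al2\leq\psi'(\rho)\leq1,\qquad-\psi''(\rho)\geq\tfrac\al2\rho^{-1}t^{-3/2}.
\end{gather*}
It follows that $\al/2\leq\psi_\delta'\leq1$, that $\psi_\delta\leq r$, and that
\begin{equation}\label{concave}
rt^b\leq-\ph_\delta'\leq2rt^b,\qquad-\ph_\delta''\geq t^b,\qquad-\psi_\delta''/\psi_\delta\geq\tfrac\al2\rho^{-2}t^{-3/2}.
\end{equation}

Drop the subscript $\delta$ and apply \eqref{sec} with $e^1=\ph\,dx$, $e^2=\ph\,dy$, $e^3=dr$ and $\mathcal A=-a\,dy$. Let $P_{ij}$ be the components of the unit bivector $Y\wedge(Y'+ve_4)$, so that $P_{i4}=vY_i$. Put
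\[
\mu^2=P_{13}^2+P_{23}^2+P_{14}^2+P_{24}^2,\qquad\nu=|P_{34}|.
\]
The first two terms of \eqref{sec} equal
\[
-\frac{\ph'^2}{\ph^2}P_{12}^2-\frac{\ph''}{\ph}(P_{13}^2+P_{23}^2)-\frac{\ph'\psi'}{\ph\psi}(P_{14}^2+P_{24}^2)-\frac{\psi''}{\psi}\nu^2 .
\]
By \eqref{concave}, this is at least $-C+c\,t^b\mu^2+c\,t^{-3/2}\rho^{-2}\nu^2$.

Next, $F=F_1\,e^1\wedge e^2+F_2\,e^2\wedge e^3$, where $F_1=-a_x/\ph^2$ and $F_2=a_r/\ph$. By \eqref{abounds},
\begin{align*}
|F_1|&\leq Ct^6,&|\nabla_zF_1|&\leq Ct^9,&|\p_rF_1|&\leq Ct^5/\rho,\\
|F_2|&\leq Ct^2/\rho,&|\nabla_zF_2|&\leq Ct^5/\rho,&|\p_rF_2|&\leq Ct^2/\rho^2.
\end{align*}
The coframe $e^1,e^2,e^3$ is $\bar\nabla$-parallel along $\p_r$, and its other covariant derivatives are $O(\rho t^b)$. Also, $\rho$ times any power of $t$ is bounded. Therefore
\begin{align*}
\psi^2F(Y,Y')^2&\leq C+Ct^4\mu^2,\\
|v\,d\psi(Y)F(Y,Y')|&\leq C\nu\,(t^6+t^2\mu/\rho),\\
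|v\psi(\bar\nabla_YF)(Y,Y')|&\leq C\nu\,(t^5+t^2\mu/\rho)+C+Ct^5\mu^2 .
\end{align*}
In the last line we wrote $vY=P_{34}e_3+P_{14}e_1+P_{24}e_2$ and treated the radial derivative separately. Altogether,
\[
\sec\geq-C+c\,t^b\mu^2+c\,t^{-3/2}\frac{\nu^2}{\rho^2}-C\Big(t^5\mu^2+t^6\nu+t^2\mu\frac\nu\rho\Big).
\]
By Young's inequality, the term in $\nu^2$ absorbs the last two terms at a cost of $C\rho^2t^{27/2}+Ct^{11/2}\mu^2$. Since $b>11/2$, we obtain $\sec\geq-C$ for small $\rho$.

It remains to compare distances. Paths avoiding $Z$ give $\limsup d_{g_\delta}\leq d_g$. On $\{r\leq s\}$, for $\delta\leq s$, each of $g$ and $g_\delta$ is within a factor $1+o(1)$ of its untwisted product metric as $s\to0$. In the same region $\psi_\delta\geq(\al-o(1))r\geq(1-o(1))\psi$. On $\{r\geq s\}$ the metrics converge uniformly. Thus $g_\delta\geq(1-o(1))g$ on $X-Z$ as $\delta\to0$. As $Z$ has codimension two, this gives $\liminf d_{g_\delta}\geq d_g$. The convergence is locally uniform because the $g_\delta$ are locally uniformly comparable to the Euclidean metric. Lower curvature bounds in the sense of Alexandrov pass to such limits \cite{BGP}. \qed

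\section{The magnetic inequality}\label{form}

Both capture arguments are inductions on $k\geq k_0$. At step $k$ we know that $r\leq e^{-t_k}$ on a disc of radius $d_k$. We then prove that $r\leq e^{-t_{k+1}}$ on the concentric disc of radius $d_{k+1}$. This section collects what the two arguments have in common.

Fix $k$ and write $\la=\la_k$. Let
\[
G_k=\{r\leq e^{-t_k},\ \dist(z,K)\leq2d_k\},\qquad e^4=\psi\,(d\theta-a\,dy).
\]
On $G_k$ we have $\chi_k\eta_k=1$, $\la\leq t^3$ and $\la r\leq1$.

\begin{lemma}\label{testform}
There is a $C^1$ one-form $\gamma$ on $X$ such that on $G_k-Z$
\begin{align}
\gamma={}&O(r)\,e^4+O(r^2t^3)\,dy,\label{gamma}\\
d\gamma={}&r^2\big(\tfrac12\la^2+O(t^4)\big)\,dx\wedge dy\label{dgamma}\\
&+O(rt^3)\,dx\wedge e^4+O(rt^3)\,dr\wedge dy+O(1)\,dr\wedge e^4.\notag
\end{align}
\end{lemma}

\begin{proof}
Let $S_j(x)$ be the periodic primitive, with mean zero, of
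\[
\la\la_j\cos(\la x)\cos(\la_jx)-\tfrac12\la^2\delta_{jk}.
\]
Distinct frequencies have ratio at least $8$, so $|S_j|\leq C\la_j$. Put $w=\sum_j\chi_j\eta_jS_j$. Only terms with $t_j\leq2t$ occur. Hence on $G_k$
\[
|w|+r|w_r|\leq Ct^3,\qquad w_x=\la a\cos(\la x)-\tfrac12\la^2+O(t^4).
\]
Define
\[
\gamma=r^2\big(\sin(\la x)\,d\theta-w\,dy\big).
\]
It is $C^1$, because $r^2d\theta$ is smooth and $r^2w$ and its first derivatives tend to zero at $Z$. Substituting $d\theta=e^4/\psi+a\,dy$ gives \eqref{gamma}, and
\begin{align*}
d\gamma={}&r^2\big(\la a\cos(\la x)-w_x\big)\,dx\wedge dy+\frac{\la r^2\cos(\la x)}{\psi}\,dx\wedge e^4\\
&+\big(2ra\sin(\la x)-(r^2w)_r\big)\,dr\wedge dy+\frac{2r\sin(\la x)}{\psi}\,dr\wedge e^4 .
\end{align*}
This is \eqref{dgamma}.
\end{proof}

With $\beta$ as in \eqref{meyers}, put
\[
L=10+8/\beta,\qquad\e=e^{-Lt_k/2}.
\]
Note that $L$ depends only on $\al$. From here on, $o(1)$ denotes a quantity that tends to zero as $k_0\to\infty$, uniformly in $k\geq k_0$. Separating the cases $t\leq Lt_k$ and $t>Lt_k$, and using $b<6$, we have on $G_k$
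\begin{equation}\label{window}
rt^3\leq C\la r+\e,\qquad r^2t^4\leq r^2t^b\leq o(1)\la^2r^2+\e .
\end{equation}

\begin{lemma}[Hole filling]\label{hole}
Let $M:[\frac58d_k,\frac34d_k]\to[0,C]$ satisfy
\[
M(s)\leq C\big(M(s+\la^{-1})-M(s)\big)+C\e
\]
whenever both sides are defined. Then $M(\frac58d_k)\leq C'\e$ if $k_0$ is large.
\end{lemma}

\begin{proof}
We have $M(s)\leq\frac C{C+1}M(s+\la^{-1})+\e$. Iterate this $\la d_k/8=t_k^2/8$ times. For large $k_0$ the factor $(\frac C{C+1})^{t_k^2/8}$ is less than $\e$.
\end{proof}

\section{Capture of harmonic maps}\label{maps}

We prove Proposition \ref{capture}. Lift $z$ to $\R^2$. Let $B_s$ be the disc of radius $s$ about $\xi_0$ in the domain. We show by induction that
\begin{equation}\label{induct}
r\leq e^{-t_k}\quad\text{on }B_{d_k}
\end{equation}
for all $k\geq k_0$, which gives $V(\xi_0)=0$. The case $k=k_0$ is a hypothesis. Assume \eqref{induct} for the indices $k_0,\dots,k$, and put $B'=B_{3d_k/4}$.

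\subsection{The tangential component}

For $k_0\leq j\leq k$, let $h_j$ be the harmonic function on $B_{d_j}$ with the boundary values of $z$. Set $h_{k_0-1}=\mathrm{id}$. Compare $u$ with $(h_j,V)$ on $B_{d_j}$. The metric $g_0$ is a product, so \eqref{product} and \eqref{induct} give
\begin{equation}\label{harmapprox}
\int_{B_{d_j}}|\nabla(z-h_j)|^2=\int_{B_{d_j}}|\nabla z|^2-|\nabla h_j|^2\leq Ce^{-t_j/2}.
\end{equation}
On $B_{d_j}$, the function $h_j-h_{j-1}$ is the harmonic replacement of $z-h_{j-1}$. So its gradient has $L^2$ norm at most $Ce^{-t_j/8}$; for $j=k_0$ this uses \eqref{hyp}. By interior estimates for harmonic functions,
\begin{equation}\label{telescope}
\sup_{B'}|\nabla h_k-I|\leq C\sum_{j\geq k_0}t_je^{-t_j/8}\leq\frac1{10}.
\end{equation}

This has two consequences. First, on $B'$ the function $z-h_k$ has bounded $C^\beta$ seminorm by \eqref{meyers}. Its $L^2$ norm is at most $Ce^{-t_k/4}$ by the Poincar\'e inequality. If it exceeded $d_k/10$ anywhere in $B'$, that norm would be at least $c\,d_k^{1+1/\beta}$, which is false for large $k_0$. Hence $|z-z(\xi_0)|\leq2d_k$ on $B'$, and so
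\[
u(B')\subset G_k .
\]

Second, by \eqref{harmapprox} and \eqref{telescope}, the subset of $B'$ where $|\nabla z-I|>1/4$ has measure at most $Ce^{-t_k/2}$. Let $H$ equal $1+|\nabla z|^2$ on this subset and zero elsewhere. Then on $B'$
\begin{equation}\label{det}
1+|\nabla z|^2\leq10\det\nabla z+11H .
\end{equation}
Fix $1<p<q/2$. By \eqref{meyers} and H\"older's inequality, $\|H\|_{L^p}\leq Ce^{-ct_k}$. The Sobolev inequality therefore gives
\begin{equation}\label{badset}
\la^2\int Hf^2\leq o(1)\int|\nabla f|^2\qquad\text{for }f\in W_0^{1,2}(B').
\end{equation}

\subsection{The normal component}

Let $\frac58d_k\leq s\leq\frac34d_k-\la^{-1}$. Choose a Lipschitz cutoff $\zeta$ with values in $[0,1]$, equal to $1$ on $B_s$ and supported in $B_{s+1/\la}$, with $|\nabla\zeta|\leq2\la$. Put
\[
\mathcal N=\int\zeta^2N,\qquad\mathcal W=\la^2\int\zeta^2r^2\big(1+|\nabla z|^2\big),\qquad\mathcal B=\la^2\int_{B_{s+1/\la}-B_s}r^2 .
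\]

Replace $V$ by $(1-\tau\zeta^2)V$ and differentiate the energy at $\tau=0^+$. The derivative of the integrand is bounded by a multiple of $1+|\nabla u|^2$, so this is legitimate. Writing $\vartheta=\nabla\theta-a\nabla y$, minimality gives
\[
\int\nabla r\cdot\nabla(\zeta^2r)+\zeta^2r\big(\psi\psi'|\vartheta|^2+\ph\ph'|\nabla z|^2-\psi^2a_r\,\vartheta\cdot\nabla y\big)\leq0 .
\]
Now $r\psi'\geq\psi/2$, $r|\ph\ph'|\leq Cr^2t^b$ and $r\psi|a_r|\leq Crt^2$. By Young's inequality and \eqref{window},
\begin{equation}\label{cacc}
\mathcal N\leq C\mathcal B+o(1)\mathcal W+C\e .
\end{equation}

For the reverse inequality we use the identity
\[
\int\zeta^2u^*d\gamma=-\int d(\zeta^2)\wedge u^*\gamma .
\]
It holds by mollification, since $u$ is continuous and in $W^{1,2}$, and $\gamma$ is $C^1$. Both integrands vanish almost everywhere on $\{V=0\}$. By Lemma \ref{testform},
\begin{align*}
\la^2\int\zeta^2r^2\det\nabla z\leq{}&C\int\zeta^2\big(r^2t^4|\nabla z|^2+rt^3|\nabla z|N^{1/2}+N\big)\\
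&+C\int\zeta|\nabla\zeta|\big(rN^{1/2}+r^2t^3|\nabla z|\big).
\end{align*}
By \eqref{window} and Young's inequality, the right side is at most $\frac1{20}\mathcal W+C(\mathcal N+\mathcal B+\e)$. Apply \eqref{det}, and then \eqref{badset} with $f=\zeta r$. This gives
\[
\mathcal W\leq\tfrac12\mathcal W+C(\mathcal N+\mathcal B+\e).
\]
Together with \eqref{cacc}, and for large $k_0$, we obtain $\mathcal W\leq C\mathcal B+C\e$.

Thus $M(s)=\int_{B_s}r^2$ satisfies the hypothesis of Lemma \ref{hole}, and
\begin{equation}\label{small}
\int_{B_{5d_k/8}}r^2\leq Ce^{-Lt_k/2}.
\end{equation}
Suppose that $r>e^{-2t_k}$ at a point of $B_{d_k/2}$. By \eqref{meyers}, $r>\frac12e^{-2t_k}$ on a disc of radius $ce^{-2t_k/\beta}$ about that point. The integral in \eqref{small} is then at least $ce^{-(4+4/\beta)t_k}$. Since $L/2=5+4/\beta$, this is impossible for large $k_0$. So \eqref{induct} holds for $k+1$, and Proposition \ref{capture} is proved. \qed

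\section{Mass minimizing currents}\label{currents}

Throughout this section $\al=1$ and $T$ is a solution of (M). Thus $\spt T\subset\{r\leq R\}$, $\M(T)\leq2|\Sigma|$, and $\pi_\#T=2\cur\Sigma$. The last condition determines the homology class.

\subsection{Capture of currents}

\begin{proposition}\label{capturecur}
On $\spt T$ we have $r\leq\dist(z,K)$.
\end{proposition}

\begin{proof}
Fix $z_0\in K$, and now let $B_s$ be the preimage under $\pi$ of the closed disc of radius $s$ about $z_0$. We show by induction that
\begin{equation}\label{inductcur}
r\leq e^{-t_k}\quad\text{on }\spt T\cap B_{d_k}.
\end{equation}
This suffices, since $z_0$ is arbitrary, $e^{-t_k}\leq d_{k+1}$, and $R\leq d_{k_0}$. The case $k=k_0$ is clear. Assume \eqref{inductcur}, so that $\spt T\cap B_{d_k}\subset G_k$.

Let $\vec T$ be the orienting unit bivector, and put
\[
J=\ph^2\,(dx\wedge dy)(\vec T)\in[-1,1].
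\]
Let $v_1,v_2$ be an orthonormal basis of the tangent plane. The squares of the six components of $\vec T$ sum to one, so
\begin{equation}\label{tilt}
\sum_i dr(v_i)^2+e^4(v_i)^2\leq2(1-J^2)\leq4(1-J).
\end{equation}
At $\|T\|$-almost every point of $Z$ the plane is tangent to $Z$, and we read the left side as zero. All integrals below are with respect to $\|T\|$. For $s$ as in Lemma \ref{hole}, put $\Omega=B_{s+1/\la}-B_s$ and
\[
M(s)=\int_{B_s}(1-J)+\la^2r^2,\qquad\mathcal B=M(s+\la^{-1})-M(s).
\]
Note that $M\leq C$. Let $\zeta(z)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $B_s$ and supported in $B_{s+1/\la}$, with $|\nabla\zeta|\leq2\la$.

Compare $T$ with its image under $\Phi(z,V)=(z,(1-\zeta)V)$. The part of $T$ in $B_s$ is sent to twice a flat disc in $Z$, whose mass is $\int_{B_s}J\ph^{-2}$. To estimate the rest, note that for $0<r'\leq r$, \eqref{abounds} gives
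\[
\psi(r')\,|a(z,r)-a(z,r')|\leq\int_0^r\psi|a_r|\,dr\leq Crt^2 .
\]
Since $\ph\leq1$ and $\psi$ is increasing on $[0,R]$, the Jacobian of $\Phi$ on the tangent plane is at most
\begin{align*}
\tfrac12\sum_i|d\Phi(v_i)|^2&\leq\ph^{-2}+\sum_i\big(dr(v_i)^2+e^4(v_i)^2\big)+Cr^2(\la^2+t^4)\\
&\leq1+4(1-J)+Cr^2(\la^2+t^b).
\end{align*}
So the inequality $\M(T)\leq\M(\Phi_\#T)$ and \eqref{window} give
\begin{equation}\label{cacccur}
\int_{B_s}(1-J)\leq C\mathcal B+o(1)\la^2\int_{B_s}r^2+C\e .
\end{equation}

Next, $T(d(\zeta^2\gamma))=0$. Apply Lemma \ref{testform} and \eqref{tilt}. Write $J=1-(1-J)$ in the leading term and recall that $\la r\leq1$. The result is
\begin{align*}
\la^2\int\zeta^2r^2\leq{}&C\int\zeta^2\big(r^2t^4+rt^3(1-J)^{1/2}+(1-J)\big)\\
&+C\la\int_\Omega r(1-J)^{1/2}+r^2t^3 .
\end{align*}
By \eqref{window} and Young's inequality,
\begin{equation}\label{poincur}
\la^2\int_{B_s}r^2\leq C\int_{B_s}(1-J)+C\mathcal B+C\e .
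\end{equation}
For large $k_0$, \eqref{cacccur} and \eqref{poincur} give $M(s)\leq C\mathcal B+C\e$. By Lemma \ref{hole}, $M(\frac58d_k)\leq C\e\leq Ce^{-9t_k}$.

The current $T$ minimizes Euclidean mass up to a fixed factor. So the usual argument by slicing and the isoperimetric inequality \cite{Fe} shows that it has mass at least $c\ell^2$ in each Euclidean ball of radius $\ell\leq1$ centered on its support. If $r>e^{-2t_k}$ at a point of $\spt T\cap B_{d_k/2}$, taking $\ell=\frac12e^{-2t_k}$ gives $M(\frac58d_k)\geq ce^{-8t_k}$. This is impossible for large $k_0$, and \eqref{inductcur} follows for $k+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (4)}

Let $D_i$ be the discs that make up $\Sigma-K$, and let $T_i$ be the restriction of $T$ to $\pi^{-1}(D_i)$. By Proposition \ref{capturecur}, the part of $T$ over $K$ lies in $Z$. Hence
\[
T=2\cur K+\sum_iT_i .
\]
The Lipschitz map
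\[
(z,re^{i\theta})\longmapsto\big(z,\min\{r,\dist(z,\Sigma-D_i)\}\,e^{i\theta}\big)
\]
is the identity on $\spt T$ over $D_i$, again by Proposition \ref{capturecur}, and it equals $\pi$ over $\Sigma-D_i$. It therefore takes $T$ to $T_i+2\cur{\Sigma-D_i}$. It follows that $T_i-2\cur{D_i}$ is a cycle, so the pieces $T_i$ can be changed independently of one another.

In particular, we may replace $T_i$ by twice the graph of a small function compactly supported in $D_i$. Area is at most energy, so minimality and \eqref{repel}, with $z=\mathrm{id}$, give
\begin{equation}\label{strict}
\M(T_i)<2|D_i| .
\end{equation}

We now choose, for each $i$, a current $T_i'$ which has odd multiplicity on a set of positive area. If $T_i$ has this property, let $T_i'=T_i$. Otherwise $T_i=2S$ with $S$ integer rectifiable. In that case let $\Theta$ be the isometry that rotates $V$ through one radian, and put
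\[
T_i'=S+\Theta_\#S .
\]
For almost every $z\in D_i$, the slice of $S$ over $z$ is a finite integer combination of points with total weight one. So the set $O_z$ of its points of odd weight is finite and nonempty. By \eqref{strict}, $\M(S)<|D_i|$, so $(z,0)\notin O_z$ for a set of $z$ of positive measure. For these $z$ we have $\Theta O_z\neq O_z$, because $\Theta$ has no finite orbit off $Z$. The slice of $T_i'$ over such a $z$ has a point of odd weight. By the area formula, $T_i'$ has the required property.

In either case $T_i'-2\cur{D_i}$ is a cycle and $\M(T_i')\leq\M(T_i)$. Hence
\[
T'=2\cur K+\sum_iT_i'=2\cur Z+\sum_i\big(T_i'-2\cur{D_i}\big)
\]
converges in mass to an integral cycle, with $\pi_\#T'=2\cur\Sigma$ and $\M(T')\leq\M(T)$. So $T'$ solves (M). It has multiplicity two almost everywhere on $K$, and $r\leq\dist(z,K)$ on its support.

Let $z_0$ be a density point of $K$, and let $s>0$. Only finitely many $D_i$ have diameter at least $s/2$. Their closures are disjoint and none has $z_0$ in its interior, so they do not cover the disc of radius $s/2$ about $z_0$. Since $\bigcup D_i$ is dense, that disc meets a smaller $D_i$, which then lies within distance $s$ of $z_0$.

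Every neighborhood of $(z_0,0)$ in $X$ therefore contains the support of some $T_i'$. So it contains a set of positive area on which $T'$ has odd multiplicity. It also contains a subset of $K$ of positive area, on which the multiplicity is two. Thus $(z_0,0)$ is a singular point of $T'$. \qed

\end{document}
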